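\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}

\title{Heisenberg actions and the loop presentation of categorified quantum affine algebras}
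\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Drinfeld and Beck identifies the Kac-Moody and loop presentations of a quantum affine algebra. We construct the loop generators and their commutation relations inside the homotopy category of the affine Kac-Moody $2$-category, at every level and in every simply-laced type of rank at least two. The central result is an action of the Heisenberg category of the zigzag algebra, with central charge equal to the level. We also prove, for all simply-laced Kac-Moody algebras, that the $2$-functors lifting Lusztig's braid symmetries are autoequivalences of the homotopy category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Categorical actions of affine Lie algebras come in two forms. For Hecke algebras one finds finitely many exact functors $\E_i,\F_i$, indexed by an affine Dynkin diagram and governed by the Kac-Moody $2$-category \cite{CR,KL,Rou}. On Hilbert schemes and on convolution varieties in the affine Grassmannian one finds infinite families $\E_{i,r},\F_{i,r}$ of functors between triangulated categories, together with Heisenberg functors \cite{CL1,CL2,CK}. On Grothendieck groups the two structures agree. This is Drinfeld's isomorphism between the Kac-Moody and loop presentations \cite{Dr}, which Beck proved using the affine braid group \cite{Be1}.

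In their work on curved Rickard complexes, Cautis, Lauda and Sussan suggested that braid group actions on categorified quantum groups should lead to a categorical version of this isomorphism \cite[Section 1.3]{CLS}. This paper gives one, passing from the Kac-Moody presentation to the loop presentation. Write $\U$ for the Kac-Moody $2$-category and $\D$ for the bounded homotopy category of its Karoubi envelope. All of our constructions take place in $\D$, so they apply to every $2$-representation.

\subsection{Braid functors}
Abram, Lamberto-Egan, Lauda and Rose lifted Lusztig's automorphisms to $2$-functors $\T_i\colon\U\to\D$ \cite{ALLR}. These are the internal counterparts of Rickard complexes \cite[Section 3.3]{CLS}. Beck's method requires composing and inverting them, which was not available. We show that each $\T_i$ extends to an autoequivalence of $\D$ (Theorem \ref{thm:braid}).

\subsection{Loop generators}
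Let $\g$ be a simple Lie algebra of type ADE and rank at least two, and let $\U$ be the $2$-category of $\widehat\g$. Translations in the affine braid group produce complexes $\E_{i,r}$ and $\F_{i,r}$ for $r\in\Z$. The failure of $\E_{i,0}$ and $\F_{i,1}$ to commute is measured by a complex $\sP_i$, whose adjoint we call $\sQ_i$. We prove the following.
\begin{itemize}
\item On weights of level $\ell$, the $\sP_i$ and $\sQ_i$ define an action of the Heisenberg category of the zigzag algebra of $\g$, with central charge $\ell$ (Theorem \ref{thm:heis}). For instance, if $\ell\geq0$ then, up to grading shifts,
\[
\sP_i\sQ_j\one_\lambda\;\cong\;\sQ_j\sP_i\one_\lambda\oplus\one_\lambda^{\oplus\ell\,|(\alpha_i,\alpha_j)|}.
\]
\item Every pair among $\E_{i,r},\F_{i,r},\sP_i,\sQ_i$ satisfies a lift of the corresponding Drinfeld relation, in the form of an isomorphism or a distinguished triangle (Theorems \ref{thm:heis} and \ref{thm:loop}).
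\item The $\E_{i,r}$ and $\F_{i,r}$ generate $\D$ (Theorem \ref{thm:loop}).
\end{itemize}
In particular these structures act on perfect complexes over cyclotomic KLR algebras of any level \cite{KK}. In type A these are the blocks of cyclotomic Hecke algebras at a root of unity of order at least three \cite{BK}.

The main tool is a filtration on $\E_M\F_N$ and $\F_N\E_M$, for arbitrary perfect KLR modules $M$ and $N$ (Theorem \ref{thm:contract}). It plays the role of the commutation rule in a Drinfeld double.

\subsection{Earlier work}
Cautis and Licata introduced the zigzag Heisenberg category of level one \cite{CL1} and built from it a level one quantum affine action using vertex operators \cite{CL2}. Level zero loop actions in type A are studied in \cite{CK}. The Heisenberg category of arbitrary central charge is due to Savage \cite{Sa}. Shan, Varagnolo and Vasserot compare the two presentations for a positive half of $\widehat{\mathfrak{sl}}_2$ \cite{SVV}.

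The Kac-Moody positive half is understood in all ADE types through work of McNamara \cite{Mc} and Kleshchev-Muth \cite{KM1,KM2}, on which we rely. In particular, the affine zigzag algebra acting on powers of $\sP=\bigoplus_i\sP_i$ was found in \cite{KM2}. What is new here is the interaction of the two halves, which is where the level enters, and the braid symmetry of the whole $2$-category.

Several techniques are borrowed. Filtering diagrams by through strands is standard, see \cite{Br}. Proposition \ref{prop:module} is modelled on Kato's reflection functors \cite{Ka}. Lemma \ref{lem:R} follows the method of \cite{BKM} and uses the intertwiners of \cite{KKK}.

\subsection{Further remarks and directions}
We do not give a presentation of $\D$ by loop $2$-morphisms, and we do not show that an abstract loop action comes from a Kac-Moody action. In parts (3) and (5) of Theorem \ref{thm:loop} the general cone is described by its class and by the subcategory containing it, rather than up to isomorphism. The Serre relations with unequal loop indices, and the commutators of $x^\pm_{i,r}$ with $h_{j,m}$ for $|m|>1$, are not lifted separately. Finally, the braid relations for the $\T_i$ are proved up to automorphisms fixing the generating $1$-morphisms.

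\subsection{Outline of paper}
Section \ref{sec:U} fixes notation and recalls the braid $2$-functors. Section \ref{sec:cups} constructs the contraction filtration, and Section \ref{sec:braid} uses it to invert the $\T_i$. These three sections apply to any simply-laced Kac-Moody algebra. Sections \ref{sec:heis} and \ref{sec:loop} treat the Heisenberg action and the loop relations.

\section{The categorified quantum group $\U$}\label{sec:U}

\subsection{Conventions}
We work over a field $\Bbbk$ of characteristic zero. Spaces of morphisms include maps of every internal degree, and $\Hom^\bullet(X,Y)=\bigoplus_k\Hom(X,Y[k])$. We write $X\approx Y$ for an isomorphism up to internal shift, and we omit internal shifts from triangles.

A thick subcategory is closed under both shifts, cones and summands. A localizing subcategory is also closed under arbitrary direct sums. If a compact object lies in the localizing subcategory generated by some compact objects, then it lies in the thick subcategory they generate \cite{Ne}.

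\subsection{Categorified quantum group}
Fix a finite simple graph and the associated Kac-Moody algebra, with linearly independent simple roots $\alpha_i$. Let $\U$ be its $2$-category, as recalled in \cite[Section 2.2]{CLS}, with $t_{ij}=-t_{ji}$ for adjacent vertices. We use the isomorphic cyclic form \cite{BHLW}. Rescaling isomorphisms \cite{La} show that automorphisms of the graph act on $\U$.

A \emph{monomial} is a product of $\E_i$'s and $\F_i$'s. The ring $\Pi=\End(\one_\lambda)$ is a polynomial ring on bubbles of positive degree, and it acts in the rightmost region of a diagram. We use the nondegeneracy theorem.

\begin{theorem}[\cite{We,Du}]\label{thm:basis}
For monomials $X,Y$, choose one reduced diagram for each compatible matching of the boundary points, and one marked point on each strand. These diagrams, with any numbers of dots at the marked points, form a basis of $\Hom(Y,X)$ over $\Pi$.
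\end{theorem}

The Grothendieck group of $\D$ is then the integral idempotented quantum group \cite{KL}. Let $\hD$ be the derived category of graded right modules over the category of monomials from $\lambda$ to $\mu$. The Yoneda functor $X\mapsto h_X=\Hom(-,X)$ identifies $\D(\lambda,\mu)$ with the compact objects of $\hD$.

\subsection{KLR modules}
Let $\E^\beta$ be the sum of all $\E_{\mathbf i}=\E_{i_1}\cdots\E_{i_n}$ of weight $\beta$, and let $\F^\beta$ be its adjoint. Theorem \ref{thm:basis} gives $\End(\E^\beta)=R_\beta\otimes\Pi$, where $R_\beta$ is the KLR algebra. We use graded right modules. We write $\circ$ for induction, and $\Res_{\beta,\gamma}M=M\epsilon_{\beta,\gamma}$ for restriction. Besides being right adjoint to induction, restriction satisfies a second adjunction \cite[Theorem 2.2]{LV}:
\begin{equation}\label{eq:second}
\Ext^\bullet(L,\,N\circ M)\cong\Ext^\bullet(\Res_{\beta,\gamma}L,\,M\boxtimes N).
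\end{equation}
Here $M,N$ have weights $\beta,\gamma$, and a map of degree $d$ on the right has degree $d-(\beta,\gamma)$ on the left.

For a perfect complex $M$, represented by finitely generated projectives, put
\[
\E_M=M\otimes_{R_\beta}\E^\beta,\qquad \F_M=\F^\beta\otimes_{R_\beta}M^\vee,\qquad M^\vee=\Hom_{R_\beta}(M,R_\beta).
\]
These are biadjoint up to internal shift. We have $\E_{M\circ N}\cong\E_M\E_N$ and
\[
\Hom^\bullet(\E_M,\E_N)=\Ext^\bullet(M,N)\otimes\Pi .
\]

The localizing subcategory generated by $\E^\beta$ is the derived category of $R_\beta\otimes\Pi$. A \emph{word} of one of its objects $X$ is a sequence $\mathbf i$ with $\Hom^\bullet(\E_{\mathbf i},X)\neq0$. We call $X$ a \emph{module in $\D$} if it is compact and $\Hom(\E^\beta,X[k])=0$ for $k\ne0$. In this case its class lies in the positive half $U^+$ and determines its words.

\subsection{Braid $2$-functors}
For adjacent $i,j$ let
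\[
\M_{ij}=\Cone(\E_j\E_i\to\E_i\E_j),
\]
where the map is the crossing. This comes from the KLR module $\Bbbk[x]$ with the single word $(i,j)$, and $\Hom^\bullet(\M_{ij},\M_{ij})=\Bbbk[x]\otimes\Pi$. We define $q$ by $[\M_{ij}]=E_iE_j-qE_jE_i$.

\begin{theorem}[\cite{ALLR}]
There is a $2$-functor $\T_i\colon\U\to\D$ inducing Lusztig's automorphism $T_i$ on Grothendieck groups. Up to shifts,
\begin{equation}\label{eq:T}
\T_i(\E_i)=\F_i[-1],\qquad \T_i(\E_j)=\M_{ij},\qquad \T_i(\E_k)=\E_k,
\end{equation}
where $j$ is adjacent to $i$ and $k\ne i$ is not. The dot on each generator goes to the dot on the strand of the same colour.
\end{theorem}

Reflecting diagrams left to right gives a $2$-functor $\T_i'$ inducing $T_i^{-1}$, with $\T_i'(\E_j)=\M_{ji}$. We normalize both functors so that \eqref{eq:T} and its reflection hold with the homological shifts shown. This amounts to shifting a $1$-morphism of weight $\beta$ by a linear function of $\beta$. It changes the compatibility with composition, and the action on classes, by signs only.

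\section{Cups and contractions}\label{sec:cups}

\subsection{The contraction filtration}
The main result of this section compares the two orders of multiplication.

\begin{theorem}\label{thm:contract}
Let $M,N$ be perfect complexes of weights $\beta,\gamma$. There is an object $S\in\hD$ with degree zero maps
\[
\E_M\F_N\longrightarrow S\longleftarrow\F_N\E_M,
\]
natural in $M$ and $N$, with the following properties.
\begin{enumerate}
\item $\Hom^\bullet(Y,S)=0$ for every monomial $Y$ of length less than $|\beta|+|\gamma|$. Both $\Hom^\bullet(\E_M\F_N,S)$ and $\Hom^\bullet(\F_N\E_M,S)$ equal
\[
\Ext^\bullet(M,M)\otimes\Ext^\bullet(N,N)^{\mathrm{op}}\otimes\Pi,
\]
with the given maps corresponding to $1$.
\item The fibre of each map has a finite filtration, with layers indexed by $0<\alpha\le\beta,\gamma$. For $\E_M\F_N$, the layer $\alpha$ vanishes unless $\alpha$ is the weight of both a suffix of a word of $M$ and a prefix of a word of $N$. For $\F_N\E_M$, interchange prefix and suffix.
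\item If $\alpha=\beta=\gamma$, the layer is $\mathrm{RHom}(N,M)\otimes\one_\lambda$, mapping in by decorated cups. If $N=R_{\alpha_k}$, the only layer is $\E_{M'}$, where $M'=\Res_{\beta-\alpha_k,\alpha_k}M$ for $\E_M\F_k$ and $M'=\Res_{\alpha_k,\beta-\alpha_k}M$ for $\F_k\E_M$.
\end{enumerate}
\end{theorem}

To prove this, choose the diagrams of Theorem \ref{thm:basis} in the form $c\circ t\circ d$. Here $t$ has only through strands. The diagram $c$ (resp.\ $d$) has cups (resp.\ caps) together with through strands that carry no dots and do not cross each other. Let $h^m_X\subset h_X$ be spanned by the morphisms that factor through a monomial of length at most $m$.

\begin{lemma}\label{lem:through}
The basis diagrams with at most $m$ through strands form a $\Pi$-basis of $h_X^m$.
\end{lemma}

\begin{proof}
These diagrams lie in $h^m_X$. For the converse, use induction on $m$ and consider a composite $fg$ of basis diagrams meeting in a monomial of length $m$. If $f$ or $g$ has fewer than $m$ through strands, then $fg\in h_X^{m-1}$. Otherwise $f=ct$ and $g=t'd$. Expand $tt'$ in the basis. Its terms with $m$ through strands contribute basis diagrams $ct''d$, and the other terms contribute elements of $h^{m-1}_X$.
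\end{proof}

Put $\bar h_X=h_X/h_X^{|X|-1}$. By the lemma, $h_X^m/h_X^{m-1}$ is the direct sum of the $\bar h_{X'}$, one for each dotted cup diagram $c\colon X'\to X$ with $|X'|=m$.

\begin{proof}[Proof of Theorem \ref{thm:contract}]
Take $X=\E^\beta\F^\gamma$. The filtration of $h_X$ is one of $(R_\beta,R_\gamma)$-bimodules. We may choose each $c$ to consist of nested cups of some weight $\alpha$ in the middle, a basis element of $R_\alpha$ on these cups, and then a minimal shuffle on each side. Since $R_\beta\epsilon_{\beta-\alpha,\alpha}$ is free over $R_{\beta-\alpha}\otimes R_\alpha$ on the shuffles, the part of the associated graded with cups of weight $\alpha$ is
\[
R_\beta\epsilon_{\beta-\alpha,\alpha}\underset{R_{\beta-\alpha}\otimes R_\alpha}{\otimes}
\bigl(\bar h_{\E^{\beta-\alpha}\F^{\gamma-\alpha}}\otimes R_\alpha\bigr)
\underset{R_{\gamma-\alpha}\otimes R_\alpha}{\otimes}\epsilon_{\gamma-\alpha,\alpha}R_\gamma .
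\]
Tensoring with $M$ on the left and $N^\vee$ on the right gives the filtration of $\E_M\F_N$. Define $S$ to be the piece with $\alpha=0$. The identifications in (3) can be read from the formula.

The complexes $M\epsilon_{\beta-\alpha,\alpha}$ and $\epsilon_{\gamma-\alpha,\alpha}N^\vee$ are bounded complexes of projectives, so the layer $\alpha$ vanishes if either is acyclic. By \eqref{eq:second},
\[
\epsilon_{\gamma-\alpha,\alpha}N^\vee=\mathrm{RHom}(N,R_{\gamma-\alpha}\circ R_\alpha)
\]
is acyclic whenever $\Res_{\alpha,\gamma-\alpha}N$ is. This proves (2) for $\E_M\F_N$. The reflected argument treats $\F_N\E_M$.

Modulo morphisms factoring through shorter monomials, sideways crossings are invertible, and dots and KLR crossings slide through them. Indeed, each correction term in these relations contains a cap followed by a cup. Moving all the $\E$'s across all the $\F$'s therefore gives a degree zero isomorphism of bimodules $\bar h_{\E^\beta\F^\gamma}\cong\bar h_{\F^\gamma\E^\beta}$. This identifies the two versions of $S$.

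Finally, $\bar h_X$ vanishes on shorter monomials, and its value on $X$ is $R_\beta\otimes R_\gamma^{\mathrm{op}}\otimes\Pi$. This gives (1).
\end{proof}

\subsection{Contracting one strand}

\begin{corollary}\label{cor:one}
Let $M$ be a perfect module of weight $\beta$. If no word of $M$ begins with $k$, there is a distinguished triangle
\[
\E_{M'}\to\E_M\F_k\to\F_k\E_M,\qquad M'=\Res_{\beta-\alpha_k,\alpha_k}M,
\]
and $M'$ is perfect over $R_{\beta-\alpha_k}$. The reflected statement also holds. In particular, for adjacent $i,j$ there are triangles
\begin{equation}\label{eq:tri}
\E_j\to\F_i\M_{ij}\to\M_{ij}\F_i,\qquad \E_j\to\M_{ji}\F_i\to\F_i\M_{ji}.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:contract}(2) the map $\F_k\E_M\to S$ is an isomorphism. Part (3) gives the triangle. Two of its terms are compact, hence so is the third.
\end{proof}

\section{Braid autoequivalences}\label{sec:braid}

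\begin{theorem}\label{thm:braid}
Each $\T_i$ extends to an exact autoequivalence of $\D$ compatible with composition. The two sides of each braid relation differ by an autoequivalence that fixes every $\E_k$ and $\F_k$ up to shift.
\end{theorem}

We prove invertibility first. The braid relations are deduced at the end of the section.

\subsection{Invertibility}

\begin{lemma}\label{lem:neg}
For monomials $X,Y$ and $n<0$ we have $\Hom(\T_iX,\T_iY[n])=0$.
\end{lemma}

\begin{proof}
By the $\E\F$ decompositions, every monomial is a summand of a sum of monomials $\F_{\mathbf j}\E_{\mathbf i}$. By biadjunction we may therefore assume that $X$ and $Y$ involve only $\E$'s. After cancelling a common shift, $\T_iX$ and $\T_iY$ are products of $\F_i$'s, $\M_{ij}$'s and $\E_k$'s with $k\neq i$.

Use the first triangle of \eqref{eq:tri} to move each $\F_i$ to the left in the source and to the right in the target. The source becomes an iterated extension of objects $\F_i^b\E_N[c]$ with $c\geq0$. The target becomes an iterated extension of objects $\E_{N'}\F_i^{b'}$. Here $N$ and $N'$ are modules, because induction is exact. Now
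\[
\Hom(\F_i^b\E_N[c],\E_{N'}\F_i^{b'}[n])\cong\Hom(\E_N\E_i^{b'},\E_i^b\E_{N'}[n-c]),
\]
which is a negative Ext group between modules.
\end{proof}

Consider the dg $2$-category $\mathcal B$ whose $1$-morphisms are monomials and whose morphism complexes are those from $\T_iX$ to $\T_iY$, taken before normalization. By Lemma \ref{lem:neg}, the truncation $\tau_{\le0}\mathcal B\to H^0\mathcal B$ is a quasi-equivalence. So we have dg $2$-functors
\[
\U\to H^0\mathcal B\xleftarrow{\ \sim\ }\tau_{\le0}\mathcal B\to\mathcal B .
\]
Passing to derived categories extends $\T_i$ to an exact functor on $\D$, compatible with composition, and to a functor on $\hD$ preserving direct sums. The same holds for $\T_i'$.

\begin{lemma}\label{lem:inv}
For adjacent $i,j$ we have $\T_i(\M_{ji})\approx\E_j$. This isomorphism takes the endomorphism of $\M_{ji}$ given by the dot on the $j$-strand to the dot on $\E_j$.
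\end{lemma}

\begin{proof}
We have $\T_i(\M_{ji})=\Cone(f)[-1]$, where $f\colon\F_i\M_{ij}\to\M_{ij}\F_i$ is the image of the crossing. The target of $f$ is the object $S$ of Theorem \ref{thm:contract}, so $f$ lies in $\Bbbk[x_i]\otimes\Bbbk[x_j]\otimes\Pi$.

The composite of $f$ with the image of the opposite crossing is a nonzero linear combination of $x_i$ and $x_j$, so $f\ne0$. The class of $\Cone(f)$ is a multiple of $E_j$, since $\T_i$ induces $T_i$. Comparing with \eqref{eq:tri}, this forces $f$ to have degree zero. Thus $f$ is a nonzero multiple of the map in \eqref{eq:tri}, and its fibre is $\E_j$.

The map $\E_j\to\F_i\M_{ij}$ intertwines the dot on $\E_j$ with the dot on the $j$-strand of $\M_{ij}$. Composition with this map is injective on $\End(\E_j)$, because $\Hom^\bullet(\E_j,S)=0$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of invertibility]
Let $\Phi=\T_i\T_i'$. By \eqref{eq:T} and Lemma \ref{lem:inv}, $\Phi$ fixes each $\E_k$ and its dot. No internal shifts appear, because $T_iT_i^{-1}=1$. So $\Phi$ restricts to a graded $2$-endofunctor of $\U$.

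By Theorem \ref{thm:basis}, each crossing, cup and cap spans the space of morphisms of its degree. The images of the crossings are nonzero, by the quadratic and dot slide relations. The images of the cups and caps are nonzero, by the adjunction relations. Hence $\Phi$ multiplies each generating $2$-morphism by a nonzero scalar, and is full. Morphism spaces are finite dimensional in each degree, so $\Phi$ is an equivalence on $\U$, and therefore on $\D$. The same applies to $\T_i'\T_i$.
\end{proof}

\subsection{Modules and root objects}

\begin{proposition}\label{prop:module}
Let $X$ be a module in $\D$ and let $e=\pm1$. If $T_i^e[X]\in U^+$, then $\T_i^eX$ is a module in $\D$.
\end{proposition}

\begin{proof}
By symmetry take $e=1$. Inside the derived category of $R_\beta\otimes\Pi$, let $\mathcal C$ (resp.\ $\mathcal C'$) consist of the objects with no word beginning (resp.\ ending) with $i$. Both subcategories are stable under truncation. By \cite[Proposition 38.1.6]{Lu}, the hypothesis says that $X\in\mathcal C$. So it suffices to show that $\T_i$ restricts to a t-exact equivalence $\mathcal C\to\mathcal C'$.

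Let $\mathcal N\subset\mathcal C$ be the set of products of the $\M_{ji}$ and the $\E_k$ with $k\ne i$. Applying $\T_i^{-1}$ to $\E_j\F_i\cong\F_i\E_j$ gives $\M_{ji}\E_i\approx\E_i\M_{ji}$. Also, $\E_j\E_i$ is an extension of $\M_{ji}$ by $\E_i\E_j$. Moving each $\E_i$ to the left, we see that every $\E_{\mathbf j}$ is an iterated extension of objects of $\mathcal N$ and objects $\E_i\E_M$. The category $\mathcal C$ is the right orthogonal of the latter, so it is generated by $\mathcal N$ as a localizing subcategory. Likewise $\mathcal C'$ is generated by the reflected set $\mathcal N'$. By Lemma \ref{lem:inv}, $\T_i$ takes $\mathcal N$ to $\mathcal N'$. So it is an equivalence $\mathcal C\to\mathcal C'$.

Suppose that $Y\in\mathcal C$ has cohomology in non-negative degrees. We have
\[
\Hom(\E_{\mathbf j},\T_iY[n])=\Hom(\T_i^{-1}\E_{\mathbf j},Y[n]).
\]
The object $\T_i^{-1}\E_{\mathbf j}$ is a product of copies of $\F_i[-1]$ and objects of $\mathcal N$. By the second triangle of \eqref{eq:tri}, it is an iterated extension of objects $N\F_i^b[-b]$ with $N\in\mathcal N$.

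If $b>0$, then $\Hom^\bullet(N\F_i^b,\E_{\mathbf k})\cong\Hom^\bullet(N,\E_{\mathbf k}\E_i^b)$ vanishes for every $\mathbf k$. This follows from \eqref{eq:second}, since no word of $N$ begins with $i$. So these terms have no maps to any shift of $Y$. The terms with $b=0$ are modules, and have no maps to $Y[n]$ for $n<0$.

Thus $\T_i$ is left t-exact on $\mathcal C$. By symmetry its inverse is left t-exact on $\mathcal C'$, so both are t-exact.
\end{proof}

Let $s_{i_1}\cdots s_{i_m}s_k$ be a reduced expression and let $e=\pm1$. We call
\[
\T_{i_1}^e\cdots\T_{i_m}^e(\E_k)
\]
a \emph{root object}. We also allow an automorphism of the graph to be applied to it. By \cite[Lemma 40.1.2]{Lu} each intermediate class lies in $U^+$. Hence a root object is a module in $\D$, and it has no higher self-extensions.

\begin{corollary}\label{cor:unique}
Let $X$ be a module in $\D$ with $\Hom(X,X[n])=0$ for $n>0$. If $[X]=\pm q^a[Y]$ for a root object $Y$, then $X\approx Y$.
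\end{corollary}

\begin{proof}
Undo the functors defining $Y$ one at a time. By Proposition \ref{prop:module} this turns $X$ into a module $X'$ of weight $\alpha_k$. So $X'$ is a module over $\Bbbk[x]\otimes\Pi$ with a finite minimal free resolution, say of length $d$. By Nakayama's lemma $\Ext^d(X',X')\ne0$, so $d=0$. The class of $X'$ shows that it has rank one.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:braid}]
Apply the two sides of the braid relation for $i,j$ to $\E_k$. If $k\notin\{i,j\}$, we get two root objects with the same class, and Corollary \ref{cor:unique} applies. Suppose $k=i$. If $i,j$ are adjacent then $\T_i\T_j(\E_i)\approx\E_j$ by Lemma \ref{lem:inv}, so both sides give $\F_j[-1]$. If they are not adjacent, both sides give $\F_i[-1]$. The case $k=j$ is symmetric, and the statement for $\F_k$ follows by adjunction.
\end{proof}

\section{Application: Heisenberg actions}\label{sec:heis}

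From now on the graph is the affine Dynkin diagram $I\sqcup\{0\}$ of $\g$, with $|I|\ge2$. Let $\delta$ be the null root. The \emph{level} of $\lambda$ is $\ell=(\lambda,\delta)$.

\subsection{Background}
The zigzag algebra $Z$ of $\g$ has a basis $B$ consisting of idempotents $e_i$, arrows $a_{ij}$ for adjacent $i,j\in I$, and loops $c_i=a_{ij}a_{ji}$. These have degrees $0$, $1$ and $2$. The form $c_i\mapsto1$ makes $Z$ a symmetric Frobenius algebra, and we write $b^\vee$ for the dual basis. The centre of $Z$ is spanned by $1$ and the $c_i$. Put $A=Z[z]$, with $z$ central of degree two.

Let $\preceq$ be Beck's convex preorder on positive roots \cite{Be2}. The roots $\succ\delta$ are the $\alpha+r\delta$ with $r\ge0$, and the roots $\prec\delta$ are the $r\delta-\alpha$ with $r\geq1$. Here $\alpha$ runs over the positive roots of $\g$. A module whose weight is a root $\beta$ is \emph{semicuspidal} if, in each of its words, every prefix has weight a sum of roots $\preceq\beta$ and every suffix has weight a sum of roots $\succeq\beta$.

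\begin{theorem}[\cite{Mc,KM1,KM2}]\label{thm:KM}
\leavevmode
\begin{enumerate}
\item For a real root $\beta$, the semicuspidal modules of weight $\beta$ have a projective generator $\Delta(\beta)$ with endomorphism ring $\Bbbk[x]$. Its class is Beck's root vector $E_\beta$, up to $\pm q^a$.
\item The semicuspidal modules of weight $\delta$ have a projective generator $\Delta=\bigoplus_{i\in I}\Delta_i$ with $\End(\Delta)=A$. There are exact sequences
\begin{equation}\label{eq:ses}
0\to\Delta(\alpha_i)\circ\Delta(\delta-\alpha_i)\to\Delta(\delta-\alpha_i)\circ\Delta(\alpha_i)\to\Delta_i\to0 .
\end{equation}
\item There is a degree zero endomorphism $s$ of $\Delta\circ\Delta$ which satisfies the Coxeter relations and
\begin{equation}\label{eq:slide}
s(b\otimes b')=(b'\otimes b)s,\qquad (z\otimes1)s-s(1\otimes z)=\sum_{b\in B}b\otimes b^\vee,
\end{equation}
where $b,b'\in Z$. Moreover $\End(\Delta\circ\Delta)=A^{\otimes2}\oplus A^{\otimes2}s$.
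\item The \emph{standard modules} $\Delta(\beta)$ and $\Delta_i$ are perfect. They have no higher Ext groups to semicuspidal modules of the same weight.
\item Let $J$ be an interval for $\preceq$. Suppose that the class of a module in $\D$ lies in the subalgebra generated by Beck's root vectors with weights in $J$. Then the module lies in the thick subcategory generated by the weakly decreasing products of standard modules with weights in $J$.
\end{enumerate}
\end{theorem}

Part (5) is the form in which we use the stratification of $R_\beta$ from \cite{Mc,KM1}. Its hypothesis puts all composition factors in an order ideal. The module is then resolved by modules filtered by the standard objects of that ideal, and compactness gives the claim.

Set $\sP_i=\E_{\Delta_i}$ and $\sQ_i=\F_{\Delta_i}$, and let $\sP$ and $\sQ$ be their sums. Write $\mathrm{ev}\colon\sP\sQ\to\one_\lambda$ and $\mathrm{coev}\colon\one_\lambda\to\sQ\sP$ for the maps exhibiting $\sQ$ as the right adjoint of $\sP$. Let $\sigma\colon\sP\sQ\to\sQ\sP$ be the mate of $s$.

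Savage's category $\mathcal Heis_\ell(Z)$ \cite{Sa} is the monoidal category generated by an object with endomorphisms satisfying the relations of Theorem \ref{thm:KM}(2,3), together with a right dual, in which the map \eqref{eq:inv+} or \eqref{eq:inv-} below is invertible.

\subsection{The inversion relation}

\begin{theorem}\label{thm:heis}
Let $\lambda$ have level $\ell$. If $\ell\geq0$, then
\begin{equation}\label{eq:inv+}
\bigl(\sigma,\ \mathrm{ev}\circ(z^kb\otimes1)\bigr)_{0\le k<\ell,\ b\in B}\colon\ \sP\sQ\one_\lambda\to\sQ\sP\one_\lambda\oplus\one_\lambda^{\oplus\ell\dim Z}
\end{equation}
is an isomorphism in $\D$. If $\ell<0$, then so is
\begin{equation}\label{eq:inv-}
\bigl(\sigma,\ (1\otimes z^kb)\circ\mathrm{coev}\bigr)_{0\le k<-\ell,\ b\in B}\colon\ \sP\sQ\one_\lambda\oplus\one_\lambda^{\oplus|\ell|\dim Z}\to\sQ\sP\one_\lambda .
\end{equation}
Consequently $\mathcal Heis_\ell(Z)$ acts on the homotopy category of every $2$-representation of $\U$ of level $\ell$.
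\end{theorem}

Every word of $\Delta$ begins with $0$, and this letter occurs only once. So no proper prefix has the same weight as a proper suffix. Only the layer $\alpha=\delta$ survives in Theorem \ref{thm:contract}, and we get triangles
\begin{equation}\label{eq:two}
A\otimes\one_\lambda\xrightarrow{\ \iota\ }\sP\sQ\to S,\qquad A\otimes\one_\lambda\xrightarrow{\ \iota'\ }\sQ\sP\to S .
\end{equation}
Here $\iota(a)$ and $\iota'(a)$ are the two cups decorated by $a\in A$. They have degrees $\deg a-\ell$ and $\deg a+\ell$. The map $\mathrm{ev}$ has degree $-\ell$, and $\sigma$ has degree zero.

Since $\Hom^\bullet(\one_\lambda,S)=0$, the map $\sigma$ extends uniquely to a morphism between the triangles \eqref{eq:two}. It induces an endomorphism $\bar\sigma$ of $S$, and a $\Pi$-linear endomorphism $\phi$ of $A\otimes\Pi$ of degree $-2\ell$. We treat these in turn.

\begin{lemma}\label{lem:top}
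The map $\bar\sigma$ is invertible.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:contract}(1), $\End(S)=A\otimes A^{\mathrm{op}}\otimes\Pi$. The degree zero part is spanned by the idempotents $e_i\otimes e_j$. So $\bar\sigma$ acts by a scalar on the summand corresponding to $\sP_i\sQ_j$.

Suppose this scalar is zero. Then $\sigma\colon\sP_i\sQ_j\to\sQ_j\sP_i$ factors through $\iota'$, and hence through finitely many copies of $\one_\lambda$. By adjunction $\Hom(\sP\sQ,\one_\lambda)=A\otimes\Pi$. So this component of $\sigma$ is a sum of maps consisting of a decorated cap, some bubbles, and a decorated cup.

Taking mates expresses the corresponding component of $s$ using $A^{\otimes2}$ and bubbles between the two copies of $\sP$. Sliding those bubbles to the right produces central elements of $R_\delta$, which act on $\Delta$ through $A$. So this component of $s$ lies in $A^{\otimes2}\otimes\Pi$. This contradicts Theorem \ref{thm:KM}(3).
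\end{proof}

Let $\bar\phi\colon A\to A$ be the reduction of $\phi$ modulo bubbles of positive degree. Let $\tr\colon A\to\Bbbk$ be the reduction of $\mathrm{ev}\circ\iota$. It vanishes outside degree $2\ell$.

\begin{lemma}\label{lem:bottom}
The map $\bar\phi$ is $Z$-bilinear, and $\bar\phi(z^k)=0$ for $k<\ell$. There is a scalar $\tau\neq0$ such that
\[
\bar\phi(z^k)=\tau z^{k-\ell}+(\text{lower powers of }z)\qquad\text{for }k\ge\max(\ell,0).
\]
If $\ell>0$, then $\tr(c_iz^{\ell-1})=\pm\tau$ for all $i$, with a sign independent of $i$.
\end{lemma}

\begin{proof}
The mates of the relations \eqref{eq:slide} show that $\bar\phi$ is $Z$-bilinear and that, for a fixed sign,
\begin{equation}\label{eq:rec}
\bar\phi(za)=z\bar\phi(a)\pm\sum_{b\in B}\tr(b^\vee a)\,b .
\end{equation}
Thus $\bar\phi(z^k)$ is central of degree $2(k-\ell)$. It vanishes for $k<\ell$. Otherwise it equals $\tau_kz^{k-\ell}+\rho_kz^{k-\ell-1}$, where $\rho_k$ is a combination of the $c_i$ and $\rho_\ell=0$.

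Take $a=z^k$ in \eqref{eq:rec} and compare coefficients of the $e_i$. The correction $\tr(c_iz^k)$ vanishes unless $k=\ell-1$. Hence $\tau_k=\tau$ is independent of $k$, and the last claim holds.

By Lemma \ref{lem:top}, the cone of $\sigma$ is the cone of $\phi$. This object is compact and lies in the localizing subcategory generated by $\one_\lambda$. So it is a perfect complex of $\Pi$-modules, and $\bar\phi$ has finite dimensional kernel. If $\tau$ were zero, then $\bar\phi$ would kill every $c_iz^k$. So $\tau\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heis}]
By Lemma \ref{lem:top}, the cone of \eqref{eq:inv+} or \eqref{eq:inv-} is the cone of the induced map between sums of copies of $\one_\lambda$. This is a map of free graded $\Pi$-modules that are bounded below. It suffices to show that it is invertible modulo bubbles of positive degree. Write $A_{<m}=\bigoplus_{k<m}Zz^k$.

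Let $\ell\geq0$. The reduced map is
\[
a\mapsto\bigl(\bar\phi(a),\ \tr(z^kba)\bigr)_{k,b}.
\]
By Lemma \ref{lem:bottom}, $\bar\phi$ kills $A_{<\ell}$ and maps $z^\ell A$ bijectively to $A$. It remains to see that $\tr$ gives a nondegenerate pairing on $A_{<\ell}$. For $b,b'\in Z$, the value $\tr(z^{k+k'}bb')$ is zero if $k+k'<\ell-1$. If $k+k'=\ell-1$, it is $\pm\tau$ times the Frobenius pairing of $b$ and $b'$. So the pairing is block triangular with invertible blocks.

Let $\ell<0$. By Lemma \ref{lem:bottom}, $\bar\phi$ is injective and its image is a complement to $A_{<|\ell|}$. The remaining components of \eqref{eq:inv-} give the inclusion of this subspace.
\end{proof}

\section{Application: the loop presentation}\label{sec:loop}

\subsection{Background}
We recall what we need from \cite{Be1,Be2,BCP}. Our $q$ is the inverse of the one used there, and $\sim$ denotes equality up to $\pm q^a$.

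For $i\in I$, let $\omega_i$ be the translation in the extended affine Weyl group with $\omega_i(\alpha_j)=\alpha_j-\delta_{ij}\delta$ for $j\in I$. Lengths add in products of the $\omega_i$, and every reduced expression of $\omega_i$ ends in $s_i$. The operators $T_{\omega_i}$ commute, and $T_{\omega_i}E_j\sim E_j$ for $j\in I\setminus\{i\}$. Beck's isomorphism identifies the Drinfeld generators as
\[
x^+_{i,r}\sim T_{\omega_i}^{-r}E_i,\qquad x^-_{i,r}\sim T_{\omega_i}^rF_i .
\]
In the idempotented form, $E_{\alpha_i+r\delta}\sim x^+_{i,r}$ for $r\ge0$, and $E_{r\delta-\alpha_i}\sim x^-_{i,r}$ for $r\geq1$. The imaginary root vectors
\begin{equation}\label{eq:psi}
\psi_{i,m}=E_{m\delta-\alpha_i}E_i-q^2E_iE_{m\delta-\alpha_i}
\end{equation}
are fixed by all $T_{\omega_j}$, up to $\sim$, and $\psi_{i,1}\sim h_{i,1}$. By \eqref{eq:ses} we have $[\sP_i]\sim\psi_{i,1}$. The Drinfeld relations give
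\begin{gather}
\begin{aligned}
\psi_{j,1}E_i-E_i\psi_{j,1}&\sim[(\alpha_i,\alpha_j)]\,E_{\alpha_i+\delta},\\
E_{\delta-\alpha_i}\psi_{j,1}-\psi_{j,1}E_{\delta-\alpha_i}&\sim[(\alpha_i,\alpha_j)]\,E_{2\delta-\alpha_i},
\end{aligned}\label{eq:B1}\\
E_{\alpha_i+\delta}E_j-qE_jE_{\alpha_i+\delta}\sim E_{\alpha_j+\delta}E_i-qE_iE_{\alpha_j+\delta}\quad(i,j\text{ adjacent}),\label{eq:B2}\\
E_{\alpha_i+r\delta}E_i-q^{-2}E_iE_{\alpha_i+r\delta}\in\operatorname{span}\{E_{\alpha_i+a\delta}E_{\alpha_i+b\delta}:0<a\le b<r\}.\label{eq:B3}
\end{gather}

\subsection{The relations}
Choose a reduced expression of each $\omega_i$, and let $\Theta_i$ be the corresponding autoequivalence of $\D$. Define
\[
\E_{i,r}=\Theta_i^{-r}(\E_i),\qquad\F_{i,r}=\Theta_i^{r}(\F_i)\qquad(i\in I,\ r\in\Z).
\]
The classes of $\E_{i,r},\F_{i,r},\sP_i$ are the Drinfeld generators $x^+_{i,r},x^-_{i,r},h_{i,1}$, up to $\sim$.

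\begin{theorem}\label{thm:loop}
The following hold in $\D$, up to internal shifts.
\begin{enumerate}
\item For any $(r_i)\in\Z^I$ there is a $2$-functor from the Kac-Moody $2$-category of $\g$ to $\D$, taking $\E_i$ and $\F_i$ to shifts of $\E_{i,r_i}$ and $\F_{i,-r_i}$. In particular, $\E_{i,r}$ and $\F_{i,-r}$ are biadjoint and satisfy the $\mathfrak{sl}_2$ decompositions, the Serre decompositions hold for $\E_{i,r}$ and $\E_{j,s}$, and $\E_{i,r}\F_{j,s}\cong\F_{j,s}\E_{i,r}$ for $i\ne j$.
\item There are distinguished triangles
\begin{gather*}
\E_{i,r}\sP_j\to\sP_j\E_{i,r}\to\E_{i,r+1}\otimes e_iZe_j,\\
\sP_j\F_{i,r}\to\F_{i,r}\sP_j\to\F_{i,r+1}\otimes e_iZe_j .
\end{gather*}
\item If $m=r+s>0$, there is a distinguished triangle
\[
\Psi\to\E_{i,r}\F_{i,s}\to\F_{i,s}\E_{i,r},
\]
where $\Psi$ lies in the thick subcategory generated by $\sP^m$ and $[\Psi]\sim\psi_{i,m}$. If $m=1$ then $\Psi\approx\sP_i$.
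\item For adjacent $i,j$, the crossings from (1) satisfy
\[
\Cone(\E_{i,r}\E_{j,s+1}\to\E_{j,s+1}\E_{i,r})\approx\Cone(\E_{j,s}\E_{i,r+1}\to\E_{i,r+1}\E_{j,s}).
\]
\item For $r>s$ there is a map $\E_{i,s}\E_{i,r}\to\E_{i,r}\E_{i,s}$ whose cone lies in the thick subcategory generated by the $\E_{i,a}\E_{i,b}$ with $s<a\le b<r$. It is an isomorphism if $r=s+1$.
\item The $\E_{i,r}$ and $\F_{i,r}$ generate $\D$ under composition, shifts, cones and summands.
\end{enumerate}
\end{theorem}

Taking adjoints gives the relations involving $\sQ_j$, the case $r+s<0$ of (3), and the versions of (4) and (5) for the $\F$'s. The proof uses two lemmas. The first reduces every relation to a single instance in the positive half, and the second identifies that instance.

\begin{lemma}\label{lem:translate}
For $r\geq0$ we have $\E_{i,r}\approx\E_{\Delta(\alpha_i+r\delta)}$. For $r\geq1$ we have $\F_{i,r}\approx\E_{\Delta(r\delta-\alpha_i)}[1]$. For all $r\in\Z$ and $i,j\in I$,
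\[
\Theta_j\E_{i,r}\approx\E_{i,r-\delta_{ij}},\qquad\Theta_j\F_{i,r}\approx\F_{i,r+\delta_{ij}},\qquad\Theta_j\sP_i\approx\sP_i .
\]
\end{lemma}

\begin{proof}
For $r\geq0$, $\E_{i,r}$ is a root object. Since $\omega_i$ ends in $s_i$ and $\T_i(\F_i)=\E_i[1]$, so is $\F_{i,r}[-1]$ for $r\geq1$. The first two claims now follow from Corollary \ref{cor:unique} and Theorem \ref{thm:KM}(1,4).

Let $j\neq i$. In the same ranges of $r$, the objects $\Theta_j^{-1}\E_{i,r}$ and $\Theta_j\F_{i,r}[-1]$ are root objects with the same classes as $\E_{i,r}$ and $\F_{i,r}[-1]$. So Corollary \ref{cor:unique} applies again. The other values of $r$ follow by adjunction.

It remains to treat $\sP_i$. We claim that $T_u^{-1}\psi_{i,1}\in U^+$ for every prefix $u$ of the chosen expression of $\omega_j$. If $u=\omega_j$ this holds because $\psi_{i,1}$ is fixed. If $u$ is proper, we apply $T_u^{-1}$ to \eqref{eq:psi}. We have $T_u^{-1}E_i\in U^+$, since $u^{-1}\alpha_i>0$. We also have $T_u^{-1}E_{\delta-\alpha_i}\in U^+$, since $E_{\delta-\alpha_i}$ is the last root vector of a reduced expression beginning with $u$. This is the expression of $\omega_i$ if $j=i$, and of $\omega_j\omega_i$ if $j\ne i$.

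By the claim and Proposition \ref{prop:module}, both objects $\Theta_j^{\pm1}\sP_i$ are modules in $\D$ with class $\sim[\sP_i]$. Hence they are semicuspidal. By Theorem \ref{thm:KM}(4,5), $X=\Theta_j\sP_i$ corresponds to an $A\otimes\Pi$-module of finite projective dimension. For $n>0$,
\[
\Hom(X,\sP[n])=\Hom(\sP_i,\Theta_j^{-1}\sP[n])=0,
\]
again by Theorem \ref{thm:KM}(4). So this module is projective, and its class shows that $X\approx\sP_i$.
\end{proof}

\begin{lemma}\label{lem:R}
Let $X,Y$ be standard modules of weights $\beta\succ\gamma$. There is an injective map $\varphi\colon X\circ Y\to Y\circ X$ of degree $-(\beta,\gamma)$, and every map of this degree is a multiple of $\varphi$. Suppose that $\beta+\gamma$ is a real root and that the cokernel of $\varphi$ is semicuspidal. Then the cokernel is a direct sum of shifts of $\Delta(\beta+\gamma)$.
\end{lemma}

\begin{proof}
By the Mackey filtration and convexity, $\Res_{\beta,\gamma}(X\circ Y)=X\boxtimes Y$. So \eqref{eq:second} identifies $\Hom(X\circ Y,Y\circ X)$ with $\End(X)\otimes\End(Y)$. Let $\varphi$ correspond to $1$. It spans the lowest degree, and it is injective on $X\boxtimes Y$.

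The KLR relations are unchanged when a constant is added to all dots. Hence $R_\beta=R'_\beta\otimes\Bbbk[\bar x]$, where $\bar x$ is the average of the dots and $R'_\beta$ involves only their differences. The semicuspidal quotient factors in the same way. So $X=X'\otimes\Bbbk[\bar x_X]$ and $Y=Y'\otimes\Bbbk[\bar x_Y]$. Here $X'$ and $Y'$ are finite dimensional, by the description of the endomorphism rings.

The module $X\circ Y$ is free of finite rank over $\Bbbk[\bar x_X,\bar x_Y]$, and $\varphi$ is linear over this ring. Over its fraction field, each dot has generalized eigenvalues $\bar x_X$ and $\bar x_Y$. The intertwiners of \cite{KKK} exchange distinct neighbouring eigenvalues, and do so invertibly. So every nonzero submodule meets the generalized eigenspace $X\boxtimes Y$. Therefore $\varphi$ is injective.

The operator $\partial=\partial/\partial\bar x_X+\partial/\partial\bar x_Y$ acts on both induced modules, compatibly with the derivation of $R_{\beta+\gamma}$ that sends each dot to $1$. The commutator $[\partial,\varphi]$ is a homomorphism of degree less than that of $\varphi$, so it is zero. Thus $\partial$ acts on the cokernel, and $[\partial,\bar x]=1$. In characteristic zero this forces the cokernel to be free over $\Bbbk[\bar x]$. Under the equivalence of Theorem \ref{thm:KM}(1), a semicuspidal cokernel is then a free $\Bbbk[x]$-module.
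\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loop}]
(1) Restrict $\prod_i\Theta_i^{-r_i}$ to the sub-$2$-category generated by the colours in $I$, and use Lemma \ref{lem:translate}.

(2) By Lemma \ref{lem:translate} we may take $r=0$ in the first triangle and $r=1$ in the second. Apply Lemma \ref{lem:R} to the pairs $(\Delta(\alpha_i),\Delta_j)$ and $(\Delta_j,\Delta(\delta-\alpha_i))$. By \eqref{eq:B1}, the class of the cokernel is a multiple of the class of $\Delta(\alpha_i+\delta)$ or $\Delta(2\delta-\alpha_i)$ respectively. So the cokernel is semicuspidal, and is a direct sum of shifts of that module. The graded multiplicity is $\sim[(\alpha_i,\alpha_j)]$, which is the graded dimension of $e_iZe_j$ up to shift.

(3) The functors $\Theta_j$ preserve the thick subcategory generated by $\sP^m$, so we may take $r=0$. Apply Lemma \ref{lem:R} to $(\Delta(\alpha_i),\Delta(m\delta-\alpha_i))$, and let $W$ be the cokernel. Since $\F_{i,m}\approx\E_{\Delta(m\delta-\alpha_i)}[1]$, we get the triangle with $\Psi=\E_W$. Its class is given by \eqref{eq:psi}. Theorem \ref{thm:KM}(5), applied to the interval of imaginary roots, locates $\Psi$. For $m=1$ the sequence is \eqref{eq:ses}.

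(4) We may take $r=s=0$. By Lemmas \ref{lem:translate} and \ref{lem:inv}, the two cones are
\[
\Theta_j^{-1}\M_{ji}\approx\Theta_j^{-1}\T_i^{-1}\E_j\qquad\text{and}\qquad\Theta_i^{-1}\M_{ij}\approx\Theta_i^{-1}\T_j^{-1}\E_i .
\]
The element $s_i\omega_j=\omega_js_i$ is longer than $\omega_j$, and its inverse takes $\alpha_j$ to the positive root $\alpha_i+\alpha_j+\delta$. So the first cone is a root object, and likewise the second. Their classes agree by \eqref{eq:B2}, so Corollary \ref{cor:unique} applies.

(5) We may take $s=0$. Apply Lemma \ref{lem:R} to $(\Delta(\alpha_i),\Delta(\alpha_i+r\delta))$. By \eqref{eq:B3}, Theorem \ref{thm:KM}(5) applies to the cokernel, with $J$ the set of roots strictly between $\alpha_i+r\delta$ and $\alpha_i$. Each root in $J$ has the form $\alpha+k\delta$ with $\alpha$ a positive root of $\g$. So a decreasing product of total weight $2\alpha_i+r\delta$ has exactly two factors, of weights $\alpha_i+a\delta$ and $\alpha_i+b\delta$ with $0<a\le b<r$.

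(6) The generated subcategory is closed under adjoints and contains $\E_i,\F_i$ for $i\in I$. So it suffices to obtain $\E_0$. Start from $M=\Delta(\delta-\alpha_i)$, for which $\E_M\approx\F_{i,1}[-1]$. Every word of $M$ begins with $0$ and contains it once. By Corollary \ref{cor:one}, we can remove a final letter $k\in I$ from such a module using only $\F_k$ and a cone.

Doing this along one word of $M$ produces a nonzero perfect module over $R_{\alpha_0}=\Bbbk[x]$. On this module $x$ differs from the injective operator $\bar x$ by a commuting nilpotent operator. So the module is free, and it has $\E_0$ as a summand.
\end{proof}

\subsection{Example}
Let $\g=\mathfrak{sl}_3$. Then $\Delta(\delta-\alpha_1)$ has the single word $(0,2)$, so $\F_{1,1}\approx\M_{02}[1]$. By \eqref{eq:ses},
\[
\sP_1\approx\bigl[\ \E_1\E_2\E_0\longrightarrow\E_1\E_0\E_2\oplus\E_2\E_0\E_1\longrightarrow\E_0\E_2\E_1\ \bigr],
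\]
where the differentials are signed crossings and the last term is in degree zero. The cohomology $\Delta_1$ has the words $(0,2,1)$ and $(0,1,2)$, with graded dimensions $(1+q^2)/(1-q^2)$ and $q/(1-q^2)$. These are the graded dimensions of $e_1Ae_1$ and $e_1Ae_2$. Exchanging $1$ and $2$ gives $\sP_2$.

In level $\ell\ge0$, Theorem \ref{thm:heis} gives homotopy equivalences
\[
\sP_1\sQ_1\cong\sQ_1\sP_1\oplus\one_\lambda^{\oplus2\ell},\qquad\sP_1\sQ_2\cong\sQ_2\sP_1\oplus\one_\lambda^{\oplus\ell}.
\]
Up to shift, the graded multiplicities are $[2][\ell]$ and $[\ell]$.

\begin{thebibliography}{BHLW}

\bibitem[ALLR]{ALLR} M. Abram, L. Lamberto-Egan, A. Lauda and D. Rose, \emph{Categorification of the internal braid group action for quantum groups I: 2-functoriality}, Pacific J. Math. 328 (2024).

\bibitem[Be1]{Be1} J. Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. 165 (1994).

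\bibitem[Be2]{Be2} J. Beck, \emph{Convex bases of PBW type for quantum affine algebras}, Comm. Math. Phys. 165 (1994).

\bibitem[BCP]{BCP} J. Beck, V. Chari and A. Pressley, \emph{An algebraic characterization of the affine canonical basis}, Duke Math. J. 99 (1999).

\bibitem[BHLW]{BHLW} A. Beliakova, K. Habiro, A. Lauda and B. Webster, \emph{Cyclicity for categorified quantum groups}, J. Algebra 452 (2016).

\bibitem[Br]{Br} J. Brundan, \emph{Graded triangular bases}, preprint (2023).

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras}, Invent. Math. 178 (2009).

\bibitem[BKM]{BKM} J. Brundan, A. Kleshchev and P. McNamara, \emph{Homological properties of finite type Khovanov-Lauda-Rouquier algebras}, Duke Math. J. 163 (2014).

\bibitem[CK]{CK} S. Cautis and J. Kamnitzer, \emph{Categorical geometric symmetric Howe duality}, Selecta Math. 24 (2018).

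\bibitem[CLS]{CLS} S. Cautis, A. Lauda and J. Sussan, \emph{Curved Rickard complexes and link homologies}, J. Reine Angew. Math. 769 (2020).

\bibitem[CL1]{CL1} S. Cautis and A. Licata, \emph{Heisenberg categorification and Hilbert schemes}, Duke Math. J. 161 (2012).

\bibitem[CL2]{CL2} S. Cautis and A. Licata, \emph{Vertex operators and 2-representations of quantum affine algebras}, preprint (2011).

\bibitem[CR]{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).

\bibitem[Dr]{Dr} V. Drinfeld, \emph{A new realization of Yangians and of quantum affine algebras}, Soviet Math. Dokl. 36 (1988).

\bibitem[Du]{Du} B. Dupont, \emph{Rewriting modulo isotopies in Khovanov-Lauda-Rouquier's categorification of quantum groups}, Adv. Math. 378 (2021).

\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math. 190 (2012).

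\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. 211 (2018).

\bibitem[Ka]{Ka} S. Kato, \emph{Poincar\'e-Birkhoff-Witt bases and Khovanov-Lauda-Rouquier algebras}, Duke Math. J. 163 (2014).

\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. 1 (2010).

\bibitem[KM1]{KM1} A. Kleshchev and R. Muth, \emph{Stratifying KLR algebras of affine ADE types}, J. Algebra 475 (2017).

\bibitem[KM2]{KM2} A. Kleshchev and R. Muth, \emph{Affine zigzag algebras and imaginary strata for KLR algebras}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[La]{La} A. Lauda, \emph{Parameters in categorified quantum groups}, Algebr. Represent. Theory 23 (2020).

\bibitem[LV]{LV} A. Lauda and M. Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. 228 (2011).

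\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Mc]{Mc} P. McNamara, \emph{Representations of Khovanov-Lauda-Rouquier algebras III: symmetric affine type}, Math. Z. 287 (2017).

\bibitem[Ne]{Ne} A. Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[Rou]{Rou} R. Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem[Sa]{Sa} A. Savage, \emph{Frobenius Heisenberg categorification}, Algebr. Comb. 2 (2019).

\bibitem[SVV]{SVV} P. Shan, M. Varagnolo and E. Vasserot, \emph{Coherent categorification of quantum loop algebras: the $SL(2)$ case}, J. Reine Angew. Math. 792 (2022).

\bibitem[We]{We} B. Webster, \emph{Unfurling Khovanov-Lauda-Rouquier algebras}, arXiv:1603.06311.

\end{thebibliography}

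\end{document}
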